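\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\duo}{\mathscr D}
\newcommand{\calK}{\mathcal K}
\newcommand{\ttM}{\mathtt M}
\newcommand{\bz}{\mathbin{\Box_0}}
\newcommand{\bo}{\mathbin{\Box_1}}
\newcommand{\Tam}{\mathcal T\!am_2}
\newcommand{\Coend}{\mathit{Coend}_{\Tam}}
\newcommand{\Ass}{\mathcal Ass}
\newcommand{\End}{\mathcal E\!nd}
\newcommand{\CH}{\mathit{CH}}
\newcommand{\Nat}{\operatorname{Nat}}
\newcommand{\id}{\mathit{id}}
\newcommand{\sub}{\mathit{sub}}
\newcommand{\aug}{\mathit{aug}}
\newcommand{\val}[1]{\langle #1\rangle}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}

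\title[The duoidal Deligne conjecture]{A short proof of the duoidal Deligne conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Duoidal categories, center, $2$-operads, Deligne's conjecture}

\begin{document}

\begin{abstract}
We give a short proof of the duoidal Deligne conjecture of Batanin and
Markl. The condensation of Tamarkin's $2$-operad acts on the
$\delta$-center of every monoid in a monoidal category enriched in a
duoidal category. It makes the ordinary center a duoid, and it is
contractible under a reductivity hypothesis on $\delta$. We obtain the
action by evaluating words in a tower of ordinary monoids, and the
contractibility from an explicit collapse.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction}

Tamarkin showed in \cite{Ta} that a contractible $2$-operad acts on the
derived natural transformations between $dg$-functors. Batanin and Markl
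\cite{BM} recognized this as a statement about centers. Given a monoid
$\ttM$ in a monoidal category enriched in a duoidal $V$-category $\duo$,
and a cosimplicial object $\delta$ of $V$, they define the $\delta$-center
$\CH_\delta(\ttM,\ttM)\in\duo$. The Hochschild complex, the Joyal--Street
center and Tamarkin's complex are examples.

Their main statement has three parts. First, a pruned $2$-operad
$\Coend(\delta)$ acts on every $\delta$-center, and more generally on the
totalization of every multiplicative $1$-operad in $\duo$. Second, for
constant $\delta$ this action makes the center a duoid. Third,
$\Coend(\delta)$ is contractible when $\delta$ is a standard system of
simplices for which the lattice path operad is strongly $\delta$-reductive.
These are Theorems~\ref{action}, \ref{duoid} and~\ref{contractible} below.
Together they give the duoidal Deligne conjecture, Corollary~\ref{deligne}.

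In \cite{BM} the duoid axioms are left to the reader and the other proofs
are postponed. They appeared in \cite{BM2}, which is the only treatment in
this generality that we know of. That paper develops the theory of operadic
categories, constructs an action of levelled trees, and then shows that it
induces an action of Tamarkin's colored operad $\Tam$. The last step is the
hard one. The two units of $\duo$ differ and the interchange is not
invertible, so the classical description of multiplicative operads by trees
\cite{BB} does not apply. For chain complexes, Shoikhet has given another
construction of a contractible $2$-operad acting on $dg$-categories
\cite{Sh1} and direct proofs of contractibility \cite{Sh2,Sh3}.

Our proof rests on one observation. If $A$ is a multiplicative $1$-operad,
the maps $X_1\bz\cdots\bz X_r\to A(n)$, for fixed $r$ and arbitrary $X_i$
and $n$, form an \emph{ordinary monoid} $C_r$ under the cup product, and
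there are homomorphisms $C_0\to C_1\to\cdots$. An operation of $\Tam$ is a
word, and a word splits uniquely into blocks. It can therefore be evaluated
in this tower by a recursion which involves no choices, and two short
inductions show that evaluation respects substitution. For contractibility
we push one letter to the end of the word. This collapses the space of
words, and the same collapse shows that the center is a duoid.

Several ingredients are borrowed. The words are Tamarkin's, written in the
string notation of Batanin and Berger \cite{BB}. Reading them as nested cup
products and compositions is familiar in the symmetric case
\cite{MS1,BB}. The passage from the colored operad to the totalization is
the condensation argument of \cite{DS,MS2,BB}, which we repeat in the form
we need. The collapse is a matching in the style of Brown \cite{Br} and
Forman \cite{Fo}, and is a combinatorial counterpart of Tamarkin's
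description of the space of words by products of simplices
\cite[\S6.4]{Ta}. We use the definitions of \cite{BM}, but no result of
\cite{BM} or \cite{BM2}.

The reductivity hypothesis needs a comment. We take it to apply to the sets
of lattice paths of bounded complexity, as is done in the proof of
\cite[Theorem~3.8]{BB}. The one consequence that we use turns out to be
necessary as well as sufficient. Remark~\ref{reading} explains what we do
and do not claim if the hypothesis is imposed only on the set of all
lattice paths.

\section{Duoidal $V$-categories and $2$-operads}

Throughout, $(V,\otimes,I)$ is a closed symmetric monoidal category with
all small limits and colimits.

\subsection{Duoidal $V$-categories}

A \emph{duoidal $V$-category} \cite{AM,BM} is a $V$-category $\duo$ with
two monoidal structures $(\bz,e)$ and $(\bo,v)$, a $V$-natural interchange
\[
(X\bo Y)\bz(Z\bo W)\to(X\bz Z)\bo(Y\bz W),
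\]
and maps $e\to e\bo e$, $v\bz v\to v$ and $e\to v$. The axioms say that
these maps make $\bz$ and $e$ colax monoidal functors with respect to
$\bo$, and that the associativity and unit constraints of $\bz$ are
monoidal transformations.

As in \cite{BM}, we assume that both monoidal structures are strict. The
alternating trees of \cite[\S2.4]{BM} give a quick justification.

\begin{lemma}
For every duoidal $V$-category $\duo$ there are a strict one $\duo'$ and a
strong duoidal equivalence $\duo'\to\duo$.
\end{lemma}

\begin{proof}
The objects of $\duo'$ are the planar rooted trees with leaves labelled by
objects of $\duo$ and vertices labelled $0$ or $1$, such that no vertex has
exactly one input and adjacent vertices have different labels. Evaluate a
tree $t$ to $|t|\in\duo$ by left-bracketed products, and put
$\duo'(t,t'):=\duo(|t|,|t'|)$. For each $i\in\{0,1\}$, the trees form the
free monoid on those which do not have a root vertex labelled $i$. So, for
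each $i$ separately, $\duo'$ is Mac Lane's strictification of
$(\duo,\Box_i)$ by words \cite[XI.3]{ML}. The remaining structure maps lift
uniquely along the fully faithful functor $|-|$, and the lifts satisfy the
axioms by faithfulness.
\end{proof}

For $X\in\duo^r$ put $\Pi_rX:=X_1\bz\cdots\bz X_r$, with $\Pi_0:=e$. Each
$\Pi_r$ is colax monoidal for the componentwise product $\bo$, with
structure maps
\[
\zeta:\Pi_r(X^1\bo\cdots\bo X^n)\to\Pi_rX^1\bo\cdots\bo\Pi_rX^n,
\qquad n\ge0.
\]
For $n=0$ this is the iterated multiplication $\eps_r:v\bz\cdots\bz v\to v$.
The axioms give an equality of colax monoidal functors
\begin{equation}\label{colax}
\Pi_q(\Pi_{r_1}\times\cdots\times\Pi_{r_q})=\Pi_{r_1+\cdots+r_q}.
\end{equation}

\begin{definition}
An \emph{arrow of height $r$} is an object $X\in\duo^r$, its
\emph{degree}, together with a map $f:\Pi_rX\to Y$ in $\duo$. For arrows
$f_i$ of the same height and of degrees $X^i$, put
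\[
f_1*\cdots*f_n:=(f_1\bo\cdots\bo f_n)\circ\zeta,
\]
an arrow of degree $X^1\bo\cdots\bo X^n$. For a list
$\alpha=(\alpha_1,\dots,\alpha_q)$ of arrows whose targets form the degree
of an arrow $g$, put
\[
\alpha^*g:=g\circ(\alpha_1\bz\cdots\bz\alpha_q).
\]
Its degree is the concatenation of the degrees of the $\alpha_i$.
\end{definition}

Since $\Pi_r$ is colax monoidal, $*$ is associative with unit $\eps_r$. We
extend $*$ componentwise to lists with the same sequence of heights. By
\eqref{colax} and the naturality of $\zeta$,
\begin{equation}\label{interchange}
\big((\alpha^1)^*g_1\big)*\cdots*\big((\alpha^n)^*g_n\big)
=(\alpha^1*\cdots*\alpha^n)^*(g_1*\cdots*g_n),\qquad n\ge0.
\end{equation}
No further coherence property of $\duo$ will be needed.

\subsection{$2$-operads and their algebras}

We view a \emph{$2$-tree} $T$ as a finite sequence of \emph{columns}, each
of which is a finite ordered set of \emph{letters}. Both the sequence and
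the columns may be empty. Let $U$ be the tree with one column and one
letter. A map $\sigma:T\to S$ consists of a monotone map on columns and a
map on letters which lies over it and is monotone on each column. Write
$r_c$ for the number of columns of $T$ over the column $c$ of $S$. The
\emph{fiber} $T_s$ over a letter $s$ of column $c$ consists of these $r_c$
columns, in which only the letters sent to $s$ are kept.

Given objects $X_a\in\duo$ indexed by the letters of $T$, form $X^T$ by
multiplying with $\bo$ within each column and then with $\bz$. A map
$\sigma$ induces
\[
X^\sigma:X^T\to(X^{T_s})^S,
\]
the $\bz$-product of one map $\zeta$ for each column of $S$. An empty
column $c$ contributes $\eps_{r_c}$.

All our $2$-operads are $1$-terminal, so we omit their components on $0$-
and $1$-trees, which equal $I$. The definitions of \cite[\S11.1]{BM} then
read as follows. A \emph{$2$-operad} $P$ has objects $P(T)\in V$, a unit
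$I\to P(U)$, and associative and unital multiplications
\[
\textstyle\bigotimes_sP(T_s)\otimes P(S)\to P(T),\qquad
(\phi_s),\phi\mapsto\phi\circ(\phi_s).
\]
It is \emph{pruned} if, whenever $T'\subset T$ is obtained by deleting the
empty columns, the map $P(T)\to P(T')$ given by multiplication with units
is invertible. An \emph{action} on $H\in\duo$ is a family of maps
$\kappa:P(T)\to\duo(H^T,H)$ which sends the unit to $\id_H$ and satisfies
\begin{equation}\label{algebra}
\kappa\big(\phi\circ(\phi_s)\big)
=\kappa(\phi)\circ\big(\kappa(\phi_s)\big)^S\circ H^\sigma.
\end{equation}
Here and below, a formula in which each variable occurs once on each side
abbreviates an equality of morphisms in $V$. The $2$-operad $\Ass_2$ has
all its components equal to $I$.

\section{Cochains of a multiplicative $1$-operad}

\subsection{The tower of monoids}

\begin{definition}
A \emph{$1$-operad} in $\duo$ consists of objects $A(n)$, $n\ge0$, an arrow
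$j:e\to A(1)$ of height $0$, and arrows
\[
\gamma:\big(A(k_1)\bo\cdots\bo A(k_n)\big)\bz A(n)\to A(k_1+\cdots+k_n),
\qquad n\ge0,
\]
of height $2$, such that
\begin{gather*}
\gamma\circ(\id\bz\gamma)=\gamma\circ\big((\gamma*\cdots*\gamma)\bz\id\big),\\
\gamma\circ(\id\bz j)=\id=\gamma\circ\big((j*\cdots*j)\bz\id\big).
\end{gather*}
It is \emph{multiplicative} if it is equipped with maps $m_n:v\to A(n)$
such that
\[
m_1\circ\eps_0=j,\qquad
\gamma\circ\big((m_{k_1}\bo\cdots\bo m_{k_n})\bz m_n\big)
=m_{k_1+\cdots+k_n}\circ\eps_2.
\]
\end{definition}

This is the form of the definition in \cite[\S4]{BM} which treats the
$v$-module structure of $A(0)$ as the case $n=0$ of $\gamma$.

A \emph{cochain of arity $n$} is an arrow with target $A(n)$. If $g$ is a
cochain of arity $n$ and height $s$, and $f_1,\dots,f_n$ are cochains of
height $r$, we define a cochain of height $r+s$ by
\[
g(f_1,\dots,f_n):=\gamma\circ\big((f_1*\cdots*f_n)\bz g\big).
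\]
An empty list of arguments is understood to come with its height $r$. For
multiplicative $A$, let $\mu^r_n:=m_n\circ\eps_r$, a cochain of height $r$.

\begin{lemma}\label{calculus}
The cochains of a $1$-operad satisfy
\begin{gather}
h(g_1,\dots,g_n)(f_{1\bullet},\dots,f_{n\bullet})
=h\big(g_1(f_{1\bullet}),\dots,g_n(f_{n\bullet})\big),\label{assoc}\\
j(f)=f=f(j,\dots,j),\label{unit}\\
(\beta^*g)\big((\alpha^1)^*f_1,\dots,(\alpha^n)^*f_n\big)
=(\alpha^1*\cdots*\alpha^n,\beta)^*\big(g(f_1,\dots,f_n)\big),\label{natural}
\end{gather}
where $f_{i\bullet}$ is a list of arguments for $g_i$. If the operad is
multiplicative, then $\mu^0_1=j$ and
\begin{equation}\label{mult}
\mu^s_n(\mu^r_{k_1},\dots,\mu^r_{k_n})=\mu^{r+s}_{k_1+\cdots+k_n}.
\end{equation}
\end{lemma}

\begin{proof}
Let $F_i$ be the $*$-product of the list $f_{i\bullet}$, and put
$F:=F_1*\cdots*F_n$ and $G:=g_1*\cdots*g_n$. By \eqref{interchange}, the
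$*$-product of the cochains $g_i(f_{i\bullet})=(F_i,g_i)^*\gamma$ is
$(F,G)^*(\gamma*\cdots*\gamma)$. Hence \eqref{assoc} is the associativity
axiom precomposed with $F\bz G\bz h$. Equation \eqref{unit} restates the
unit axioms, and \eqref{natural} is \eqref{interchange} applied to the
arguments. Finally, the left side of \eqref{mult} is
$m_{k_1+\cdots+k_n}\circ\eps_2\circ(\eps_r\bz\eps_s)$ by \eqref{natural},
and $\eps_2\circ(\eps_r\bz\eps_s)=\eps_{r+s}$.
\end{proof}

\begin{corollary}\label{tower}
Let $A$ be multiplicative and put $u:=\mu^1_1$. The cochains of height $r$
form a (large) monoid $C_r$ with products
\[
f_1\smile\cdots\smile f_n:=\mu^0_n(f_1,\dots,f_n),\qquad n\ge0,
\]
and $f\mapsto u(f)$ is a homomorphism $C_r\to C_{r+1}$.
\end{corollary}

\begin{proof}
By \eqref{assoc} and \eqref{unit}, the first claim follows from
\eqref{mult} with $r=s=0$, and the second from
$u(\mu^0_n)=\mu^1_n=\mu^0_n(u,\dots,u)$.
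\end{proof}

\subsection{Monoids in monoidal $\duo$-categories}\label{monoids}

An object $\ttM$ of a strict monoidal $\duo$-category $(\calK,\odot,\eta)$
has an endomorphism $1$-operad $\End_\ttM(n):=\calK(\ttM^{\odot n},\ttM)$,
in which $\gamma$ is $\odot$ followed by composition. A \emph{monoid} in
$\calK$ is a lax monoidal $\duo$-functor from the unit $\duo$-category,
whose only hom-object is $v$, to $\calK$. It thus consists of a monoid
$\ttM$ in the underlying category, with iterated products
$\mu_n:e\to\End_\ttM(n)$, and a map $u:v\to\End_\ttM(1)$. Functoriality
says that $u\circ\eps_0=j$ and $u(u)=u\circ\eps_2$. The $\duo$-naturality
of the unit and product constraints says that $u(\mu_n)=\mu_n(u,\dots,u)$
for $n=0$ and $n=2$, and hence for all $n$.

Put $m_n:=u(\mu_n)$. Then $m_1\circ\eps_0=j$, and \eqref{assoc} gives
\[
m_n(m_{k_1},\dots,m_{k_n})=u\big(u(\mu_{k_1+\cdots+k_n})\big)
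=m_{k_1+\cdots+k_n}\circ\eps_2.
\]
So $\End_\ttM$ is multiplicative.

\section{Tamarkin's operad and its action}

\subsection{Words}

\begin{definition}
A \emph{word} over a $2$-tree $T$ is a finite string of letters of $T$ and
bars~$|$ such that
\begin{itemize}
\item[(W1)] a letter $b\ne a$ which stands between two occurrences of $a$
belongs to an earlier column than $a$;
\item[(W2)] if $a<b$ in the same column, every $a$ precedes every $b$.
\end{itemize}
Given numbers $n_a\ge0$ and $n\ge0$, let $\Tam(T)(n_\bullet;n)$ be the set
of words with $n$ bars and $n_a+1$ occurrences of each letter $a$.
\end{definition}

Let $\sigma:T\to S$, let $w$ be a word over $S$, and for each letter $s$ of
$w$ let $x_s$ be a word over $T_s$ whose number of bars is one less than
the number of occurrences of $s$. Cut $x_s$ at its bars and put the pieces
in place of the successive occurrences of $s$. The resulting string
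$w\circ(x_s)$ is a word over $T$. Indeed, for letters $a,b$ in the same
fiber the conditions hold because they hold in $x_s$. For letters in
different fibers they follow from the conditions on $\sigma(a),\sigma(b)$
in $w$ and the monotonicity of $\sigma$.

Substitution of strings is associative, with units $a|a|\cdots|a$. The
resulting colored $2$-operad $\Tam$ is the operad $\mathbf{seq}$ of
\cite[\S6.1]{Ta}. Its category of unary operations is $\Delta$: a word in
$\Tam(U)(m;n)$ corresponds to the map $[m]\to[n]$ which counts the bars in
front of each occurrence of the letter.

\subsection{The value of a word}

Fix a multiplicative $1$-operad $A$ in $\duo$.

\begin{theorem}\label{colored}
Each $w\in\Tam(T)(n_\bullet;n)$ has a canonical value
$\val w:A(n_\bullet)^T\to A(n)$. The value of a unit is the identity and,
for every substitution along $\sigma:T\to S$,
\begin{equation}\label{subst}
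\val{w\circ(x_s)}=\val w\circ\big(\val{x_s}\big)^S\circ A(n_\bullet)^\sigma.
\end{equation}
\end{theorem}

We prepare the proof with two lemmas. Fix $T$ and $n_\bullet$. Let $W_c$ be
the set of words whose letters lie in the first $c$ columns, and in which
each letter $a$ occurs either $n_a+1$ times or not at all. A
\emph{splitting} of a word is a factorization into subwords, possibly
empty, no two of which share a letter. A \emph{block} is a word
$aw_1a\cdots w_{n_a}a$ which begins and ends with the same letter; for
$n_a=0$ it is the word $a$. Let $\iota_a$ be the identity of $A(n_a)$,
regarded as a cochain of height~$1$.

\begin{lemma}\label{evaluation}
There are unique maps $\val-_c:W_c\to C_c$ such that
\begin{itemize}
\item[(E1)] $\val{\,|\,}_0=j$;
\item[(E2)] $\val{w_1\cdots w_k}_c=\val{w_1}_c\smile\cdots\smile\val{w_k}_c$
for every splitting, $k\ge0$;
\item[(E3)] $\val w_c=u(\val w_{c-1})$ for $w\in W_{c-1}$;
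\item[(E4)] $\val{aw_1a\cdots w_{n_a}a}_c
=\iota_a(\val{w_1}_{c-1},\dots,\val{w_{n_a}}_{c-1})$ for $a$ in column $c$.
\end{itemize}
\end{lemma}

\begin{proof}
By (W1), a letter between two consecutive occurrences of $a$ lies in an
earlier column than $a$. By (W1) again, all its occurrences lie between the
same two $a$'s. Hence every word splits uniquely into bars and blocks, and
this splitting refines every other.

We use induction on $c$. Exactly one of (E1), (E3), (E4) applies to a given
bar or block in $W_c$, and we take it as the definition. The value of any
other word is the product of the values of its bars and blocks. Then (E2)
holds because $C_c$ is a monoid, and (E3) holds for all words because $u$
is a homomorphism.
\end{proof}

The arity of $\val w_c$ is the number of bars in $w$. The $i$-th component
of its degree is the $\bo$-product of the objects $A(n_a)$, where $a$ runs
over the letters of column $i$ which occur in $w$; by (W2) they appear in
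their given order. For $w\in\Tam(T)(n_\bullet;n)$ we put
$\val w:=\val w_c$, where $c$ is the number of columns of $T$.

\begin{lemma}\label{graft}
Let $c\le d$, and let $x\in W_d$ have $n$ bars and all its letters in
columns $c+1,\dots,d$. Let $\val x'$ be its value over the tree formed by
these columns. Let $t_1,\dots,t_n\in W_c$ be words, no two of which share a
letter, and suppose that replacing the bars of $x$ by them gives a word
$x[t]$. Then
\[
\val{x[t]}_d=\val x'\big(\val{t_1}_c,\dots,\val{t_n}_c\big).
\]
\end{lemma}

\begin{proof}
We follow the recursion which defines $\val x'$. In case (E1) the claim is
$j(f)=f$. Each of the other rules has the form
$\val x'=g(\val{x_1}',\dots,\val{x_k}')$, where $g$ is $\mu^0_k$, $u$ or
$\iota_a$. The same rule applies to $x[t]$ and gives
$\val{x[t]}=g(\val{x_1[t]},\dots,\val{x_k[t]})$, where each $x_i$ receives
its share of the words $t_1,\dots,t_n$. Now use the induction hypothesis
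and \eqref{assoc}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{colored}]
We have $\val{a|\cdots|a}=\iota_a(j,\dots,j)=\iota_a$ by \eqref{unit}.

To prove \eqref{subst}, form the sets $W_c$ for the tree $S$ and the
multiplicities of $w$. For $y\in W_c$ put $\wt y:=y\circ(x_s)$. Let
$\alpha_i(y)$ be the $*$-product of the arrows $\val{x_s}$, taken in order
over the letters $s$ of column $i$ which occur in $y$. It has height $r_i$,
and equals $\eps_{r_i}$ if there are no such letters. With
$d(c):=r_1+\cdots+r_c$, we claim that
\begin{equation}\label{claim}
\val{\wt y}_{d(c)}=\big(\alpha_1(y),\dots,\alpha_c(y)\big)^*\val y_c.
\end{equation}
For $y=w$ and $c$ the number of columns of $S$, this is \eqref{subst}.

We follow the recursion which defines $\val y_c$. In case (E1) both sides
are $j$. In case (E2), a splitting $y=y_1\cdots y_k$ gives a splitting of
$\wt y$, so
\[
\val{\wt y}_{d(c)}=\mu^0_k\big(\val{\wt y_1}_{d(c)},\dots,\val{\wt y_k}_{d(c)}\big).
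\]
In case (E3), apply that rule $r_c$ times to $\wt y$. By \eqref{assoc} and
\eqref{mult},
\[
\val{\wt y}_{d(c)}=\mu^{r_c}_1\big(\val{\wt y}_{d(c-1)}\big),
\qquad\text{and}\quad\mu^{r_c}_1=\alpha_c(y)^*u.
\]
In case (E4) we have $y=sy_1s\cdots y_ks$ and
$\wt y=x_s[\wt y_1,\dots,\wt y_k]$. By Lemma~\ref{graft},
\[
\val{\wt y}_{d(c)}
=\val{x_s}\big(\val{\wt y_1}_{d(c-1)},\dots,\val{\wt y_k}_{d(c-1)}\big),
\qquad\text{and}\quad\val{x_s}=\alpha_c(y)^*\iota_s.
\]
In each of the three cases, apply the induction hypothesis to the arguments
and then use \eqref{natural}. This gives \eqref{claim}, since by (W2) we
have $\alpha_i(y)=\alpha_i(y_1)*\cdots*\alpha_i(y_k)$ for $i\le c$ in case
(E2) and for $i<c$ in case (E4).
\end{proof}

\begin{example}\label{cosimplicial}
For $T=S=U$, the theorem says that $A$ is a cosimplicial object. Its outer
cofaces are $u\smile\iota$ and $\iota\smile u$, its inner cofaces are
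$\iota(j,\dots,\mu^0_2,\dots,j)$, and its codegeneracies are
$\iota(j,\dots,\mu^0_0,\dots,j)$. These are the operators defined in
\cite[\S5.1]{BM}.
\end{example}

\section{The space of words}

For cosimplicial objects $Y_a$ of $V$ indexed by the letters of $T$, define
a cosimplicial object by
\[
\xi_T(Y_\bullet)^n:=\int^{n_\bullet}\Tam(T)(n_\bullet;n)\cdot
\textstyle\bigotimes_aY_a^{n_a},
\]
where the dot denotes the copower. We write $\xi_T(\delta)$ when every
$Y_a$ is $\delta$. If $\delta^0=I$, the maps $[n]\to[0]$ give a map
$\tau:\delta\to I$ to the constant object. Applying $\tau$ to each factor
and forgetting the word gives $\tau_T:\xi_T(\delta)\to I$.

A \emph{standard system of simplices} in a monoidal model category
\cite[\S3.5]{BB} is in particular a Reedy cofibrant cosimplicial object
$\delta$ such that $\delta^0=I$ and all cosimplicial operators are weak
equivalences. We need only these properties.

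\begin{proposition}\label{levelwise}
If $\delta=I$, then $\tau_T$ is an isomorphism. If $\delta$ is a standard
system of simplices, then $\tau_T$ is a weak equivalence in each
cosimplicial degree.
\end{proposition}

The proof depends on the structure of $K:=\Tam(T)(\bullet;n)$. This is a
multisimplicial set with one direction for each letter. A face deletes one
occurrence of a repeated letter, and a degeneracy doubles an occurrence.
Call a word \emph{reduced} if no two equal letters are adjacent. Every word
is, in a unique way, an iterated degeneracy of a reduced word. By a
\emph{horn} of a representable multisimplicial set
$\boxtimes_a\Delta[n_a]$ of positive dimension we mean the union of all its
faces of codimension one except one.

\begin{lemma}\label{collapse}
The multisimplicial set $K$ is obtained from a single vertex by a sequence
of pushouts of horn inclusions.
\end{lemma}

\begin{proof}
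If $T$ has no letters, $K$ is a point. Otherwise let $a$ be the last letter
of the first nonempty column, and let $K'\subset K$ consist of the words in
which only $a$'s follow the first $a$. Then
$K'=\Tam(T\setminus a)(\bullet;n)\boxtimes\Delta[0]$. By induction on the
number of letters, it suffices to build $K$ from $K'$.

By (W1), no other letter stands between two $a$'s. In a reduced word
outside $K'$, the first $a$ is followed by a bar or by a letter $b\ne a$.
In the latter case $a$ occurs only once, and $b$ lies in a later column by
(W2). So the word has exactly one of the following four forms, in which
$w'$ contains no $a$:
\[
\begin{array}{ll@{\qquad}l}
\text{lower}&&\text{upper}\\[2pt]
w'\,ab\,w''&\text{($w'$ does not end with $b$)}&w'\,bab\,w''\\
w'\,a|\,w''&\text{($w''$ does not begin with $a$)}&w'\,a|a\,w''
\end{array}
\]
Each row is a bijection between lower and upper words. Indeed, inserting or
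deleting the extra letter keeps the word reduced. It also preserves (W1)
and (W2), because the extra letter is separated from its twin only by a bar
or by the letter $a$ of an earlier column.

Order the pairs first by the length of the upper word, and then by the
number $t$ of symbols other than $a$ to the right of the first $a$. The two
words of a pair have the same $t$. Ties are broken arbitrarily.

Consider a face of an upper word. If it deletes a letter outside the
displayed triple, its reduction is a shorter upper word. Otherwise it
deletes an end of the triple. One end gives the lower partner. The other
gives $w'\,ba\,w''$ or $w'\,|a\,w''$, a reduced word which has the length
of the lower partner and smaller $t$. Thus, apart from the one face which
is the lower partner, every face reduces to a word of $K'$ or of an earlier
pair.

Now adjoin the pairs in order. At each step the upper word maps a horn into
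the part already built. The complement of this horn consists of the
degeneracies of the top cell and of the missing face, and it maps
bijectively onto the degeneracies of the two new reduced words. So each
step is a pushout of a horn inclusion.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{levelwise}]
The object $\xi_T(\delta)^n$ is the realization of $K$ with respect to
$\delta$. Realization $|-|$ preserves colimits and takes $\boxtimes$ to
$\otimes$. It therefore takes a horn inclusion to the pushout-product of
one map $|\Lambda^{n_b}_i|\to\delta^{n_b}$ with the maps
$|\partial\Delta[n_a]|\to\delta^{n_a}$, $a\ne b$.

If $\delta=I$, the first map is invertible because $\Lambda^{n_b}_i$ is
nonempty and connected. So the pushout-product is invertible.

For a standard system of simplices we use a basic property of cosimplicial
resolutions \cite[Chapter~16]{Hi}: realization with respect to a Reedy
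cofibrant cosimplicial object whose operators are weak equivalences is a
left Quillen functor on simplicial sets. Hence the first map is a trivial
cofibration and the others are cofibrations. So the pushout-product is a
trivial cofibration.

By Lemma~\ref{collapse}, the inclusion $I\to\xi_T(\delta)^n$ of a vertex is
an isomorphism in the first case and a trivial cofibration in the second.
The map $\tau_T$ is a retraction of it.
\end{proof}

\section{Centers and the Deligne conjecture}

\subsection{The action on the $\delta$-center}

Assume from now on that $\duo$ is complete as a $V$-category. For a
cosimplicial object $\delta$ of $V$ and a multiplicative $1$-operad $A$,
put
\[
\CH_\delta(A):=\int_nA(n)^{\delta^n}\in\duo.
\]
The \emph{$\delta$-center} of a monoid $\ttM$ is
$\CH_\delta(\ttM,\ttM):=\CH_\delta(\End_\ttM)$, with the multiplicative
structure of \S\ref{monoids}. Its \emph{center} is the $\delta$-center for
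$\delta=I$.

Write $\Nat$ for the $V$-valued hom of cosimplicial objects. We have
$\xi_U(Y)=Y$, and substitution of words gives associative and unital maps
$\sub:\xi_S(\xi_{T_s}(Y_\bullet))\to\xi_T(Y_\bullet)$. The
\emph{condensation} of $\Tam$ is the $2$-operad with
\[
\Coend(\delta)(T):=\Nat\big(\delta,\xi_T(\delta)\big),\qquad
\phi\circ(\phi_s):=\sub\circ\xi_S(\phi_s)\circ\phi.
\]

\begin{theorem}\label{action}
For every cosimplicial object $\delta$ of $V$, the $2$-operad
$\Coend(\delta)$ is pruned. It acts canonically on $\CH_\delta(A)$ for
every multiplicative $1$-operad $A$ in $\duo$, and hence on the
$\delta$-center of every monoid in a monoidal $\duo$-category.
\end{theorem}

\begin{proof}
Empty columns do not affect the sets of words, so the operad is pruned.

For $X\in\duo$, let $A_X$ be the cosimplicial object $\duo(X,A(\bullet))$
of $V$. The formula $(w;f_\bullet)\mapsto\val w\circ(f_\bullet)^T$ defines
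a map
\[
\theta_T:\xi_T(A_{X_\bullet})\to A_{X^T},
\]
which is $V$-natural in the objects $X_a$. It is well defined by
\eqref{subst} for $\sigma=\id_T$, and cosimplicial by \eqref{subst} for
$\sigma:T\to U$. For general $\sigma$, equation \eqref{subst} and the
naturality of $X^\sigma$ give
\begin{equation}\label{theta}
\theta_T\circ\sub=(X^\sigma)^*\circ\theta_S\circ\xi_S(\theta_{T_s}).
\end{equation}

Put $H:=\CH_\delta(A)$. There is a universal map $p:\delta\to A_H$, in the
sense that $f\mapsto f^*p$ is an isomorphism
$\duo(X,H)\cong\Nat(\delta,A_X)$. Define $\kappa$ by
\begin{equation}\label{kappa}
\kappa(\phi)^*p=\theta_T\circ\xi_T(p)\circ\phi.
\end{equation}
It sends the unit to the identity. By \eqref{theta} and the naturality of
$\theta_S$,
\begin{align*}
\kappa\big(\phi\circ(\phi_s)\big)^*p
&=(H^\sigma)^*\circ\theta_S\circ
\xi_S\big(\theta_{T_s}\circ\xi_{T_s}(p)\circ\phi_s\big)\circ\phi\\
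&=(H^\sigma)^*\circ\theta_S\circ\xi_S\big(\kappa(\phi_s)^*p\big)\circ\phi\\
&=\Big(\kappa(\phi)\circ\big(\kappa(\phi_s)\big)^S\circ H^\sigma\Big)^*p,
\end{align*}
which is \eqref{algebra}.
\end{proof}

\begin{example}
Let $\delta^0=I$, and take $\duo=V$ and $A(n)=I$. Since $[0]$ is terminal
in $\Delta$, we have $H=\Nat(\delta,I)=V(\delta^0,I)=I$. The action is then
a map of $2$-operads
\[
\aug:\Coend(\delta)\to\Ass_2
\]
with components $\Nat(\delta,\tau_T)$.
\end{example}

\subsection{The center}

A \emph{duoid} is an object $Z\in\duo$ with a monoid structure for each of
$\bz$ and $\bo$, such that the unit $v\to Z$ is a map of $\bz$-monoids and
the two products satisfy the interchange law.

\begin{theorem}\label{duoid}
The map $\aug:\Coend(I)\to\Ass_2$ is an isomorphism. The action of
Theorem~\ref{action} makes $Z:=\CH_I(A)$ a duoid, with the operations
defined in \cite[\S5.2]{BM}. In particular, the center of a monoid is a
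duoid.
\end{theorem}

\begin{proof}
The first claim follows from Proposition~\ref{levelwise}. The action thus
consists of one map $\kappa_T:Z^T\to Z$ for each $T$, with $\kappa_U=\id$
and $\kappa_T=\kappa_S\circ(\kappa_{T_s})^S\circ Z^\sigma$.

Denote a tree by the list of the sizes of its columns. The trees $(1,1)$
and $(\,)$ give a product and a unit for $\bz$, and the trees $(2)$ and
$(0)$ give a product and a unit for $\bo$. In each duoid axiom, both sides
equal the same map $\kappa_T$. We take $T=(1,1,1)$ and $(3)$ for
associativity, $T=(1)$ for the unit laws, $T=(2,2)$ for interchange, and
$T=(0,0)$ and $(\,)$ for the condition on $v\to Z$.

It remains to identify the operations. The map $\pi:=p^0:Z\to A(0)$ is the
equalizer of the cofaces $d_0$ and $d_1$. By \eqref{kappa},
$\pi\circ\kappa_T=\val w\circ\pi^T$ for any $w\in\Tam(T)(0,\dots,0;0)$. For
$T=(0)$ and $(\,)$, the empty word has the values $m_0=s_0\circ m_1$ and
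$m_0\circ\eps_0$. For $T=(2)$, the word $ab$ has the value
$\gamma\circ(\id\bz\mu^0_2)$. For $T=(1,1)$, the value of $ba|ab$ is
$\gamma:A(1)\bz A(1)\to A(1)$. Substituting $|a$ and $|b$ into this word
and erasing the bar gives $ab$, whose value is therefore
$s_0\circ\gamma\circ(d_0\bz d_0)$. These are the formulas of \cite{BM}.
\end{proof}

\subsection{The homotopy center}

Let $V$ be a monoidal model category with a standard system of simplices
$\delta$. The operad $\Coend(\delta)$ is \emph{contractible} if each
component of $\aug$ is a weak equivalence.

The lattice paths of \cite{BB} are arbitrary strings of letters and bars.
Conditions (W1) and (W2) cut out $\Tam(T)$ among them by bounding the
complexity of each pair of letters. Such sets of paths have realizations
$\xi(\delta)$, defined as above. The lattice path operad is \emph{strongly
$\delta$-reductive} \cite[Definition~3.7]{BB} if the projections
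\[
\xi(\delta)^n\to\xi(\delta)^0\qquad\text{and}\qquad
\Nat(\delta,\xi(\delta))\to\xi(\delta)^0
\]
are weak equivalences and remain so after any pullback. As announced in the
introduction, we take this to include the sets of paths of bounded
complexity. We use only the following part of it:
\begin{equation}\tag{R}\label{R}
\Nat\big(\delta,\xi_T(\delta)\big)\to\xi_T(\delta)^0
\text{ is a weak equivalence for every $T$.}
\end{equation}

\begin{theorem}\label{contractible}
Let $\delta$ be a standard system of simplices. The $2$-operad
$\Coend(\delta)$ is contractible if and only if \eqref{R} holds. In
particular, it is contractible if the lattice path operad is strongly
$\delta$-reductive in the above sense.
\end{theorem}

\begin{proof}
The component of $\aug$ at $T$ is the composite
\[
\Nat\big(\delta,\xi_T(\delta)\big)\longrightarrow\xi_T(\delta)^0
\stackrel{\tau_T}{\longrightarrow}I,
\]
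and the second map is a weak equivalence by Proposition~\ref{levelwise}.
\end{proof}

The \emph{homotopy center} of a monoid is the $\delta$-center of a fibrant
replacement, so the next statement applies to it.

\begin{corollary}[duoidal Deligne conjecture]\label{deligne}
Let $\delta$ be a standard system of simplices satisfying \eqref{R}. Then
the contractible $2$-operad $\Coend(\delta)$ acts canonically on every
$\CH_\delta(A)$, and hence on the $\delta$-center of every monoid. The
action lifts the duoid structure of the center: the map
$i:\CH_I(A)\to\CH_\delta(A)$ induced by $\tau$ is a map of algebras, where
the operad acts on the source through $\aug$.
\end{corollary}

\begin{proof}
Only the last claim remains. Let $Z:=\CH_I(A)$, with universal map
$p_Z:I\to A_Z$, so that $i^*p=p_Z\circ\tau$. Under the identification
$\xi_T(I)=I$ we have $\xi_T(\tau)\circ\phi=\aug(\phi)\,\tau$ and
$\theta_T\circ\xi_T(p_Z)=\kappa_T^*\,p_Z$. By \eqref{kappa} and the
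naturality of $\theta_T$,
\[
\big(\kappa(\phi)\circ i^T\big)^*p
=\theta_T\circ\xi_T(p_Z)\circ\xi_T(\tau)\circ\phi
=\aug(\phi)\,(i\circ\kappa_T)^*p.\qedhere
\]
\end{proof}

For the homotopy centers considered in \cite{BM},
Proposition~\ref{levelwise} gives \eqref{R} directly.

\begin{example}\label{chain}
Let $V$ be the category of chain complexes over a commutative ring, with
the projective model structure. The matching maps of a cosimplicial abelian
group are surjective \cite[X.4.9]{BK}, so every cosimplicial complex is
Reedy fibrant. Hence $\Nat(\delta,-)$ preserves degreewise weak
equivalences, and $\Nat(\delta,\tau_T)$ is a weak equivalence. This covers
the Hochschild complex and Tamarkin's complex.
\end{example}

\begin{example}
Let $V$ be the category of small categories, with categorical equivalences
as weak equivalences, and let $\delta^n$ be the chaotic groupoid on $[n]$.
Each $\xi_T(\delta)^n$ is equivalent to a point, hence chaotic. So
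$\Nat(\delta,\xi_T(\delta))$ is the chaotic groupoid on the set of
cosimplicial maps $\Delta([0],\bullet)\to\operatorname{Ob}\xi_T(\delta)$.
By the Yoneda lemma, the map in \eqref{R} is an isomorphism. This covers
the Joyal--Street center and $\mathbf{Gray}$.
\end{example}

\begin{remark}\label{reading}
Suppose that strong reductivity is imposed only on the realization
$\xi(\delta)$ of the set of \emph{all} lattice paths in a given set of
letters. One then passes to $\xi_T(\delta)$ by base change, following
\cite{BB}. This yields \eqref{R} whenever
\[
\xi_T(\delta)^n=\xi(\delta)^n\times_{\xi(\delta)^0}\xi_T(\delta)^0
\qquad\text{for all $n$,}
\]
because $\Nat(\delta,-)$ preserves pullbacks and sends a constant object to
its value. The equality holds for the topological simplices. It can fail in
other categories: for normalized chains and a single column $a<b$, the
chain $b|a-ba|$ lies in the pullback but not in $\xi_T(\delta)^1$. In that
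case Example~\ref{chain} gives \eqref{R} instead.

We do not know whether, in an arbitrary $V$, the condition on all paths
alone implies \eqref{R}, and we do not claim it. By
Theorem~\ref{contractible}, any hypothesis under which $\Coend(\delta)$ is
contractible must imply \eqref{R}. Theorems~\ref{colored}, \ref{action} and
\ref{duoid} and Proposition~\ref{levelwise} involve no reductivity
hypothesis.
\end{remark}

\end{document}
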